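\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\O}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Higgs Fields and Frobenius Instability]
{Higgs Fields and Frobenius Instability on Curves: the Optimal Twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus $g\ge 2$ in characteristic $p>0$ and $L$ a line
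bundle of degree greater than $\frac32(g-1)$. We prove that a vector bundle
which carries a semi-stable $L$-valued Higgs field carries one that stays
semi-stable under all iterated Frobenius pull-backs. There is no restriction
on the rank, the degree or the characteristic. The bound is optimal on every
curve: for a general $L$ of degree at most $\frac32(g-1)$, we construct a
semi-stable bundle on which every Higgs field is destabilized by Frobenius.
\end{abstract}
\maketitle

\section{Introduction and Results}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a smooth
connected projective curve $X$ over $k$ of genus $g\ge2$. Write $\Omega$ for
the canonical bundle, $J^d$ for the variety of line bundles of degree $d$, and
$$
F:X\longrightarrow X
$$
for the absolute Frobenius. A Higgs bundle with associated line bundle $L$ is a
vector bundle $V$ with a Higgs field $\phi:V\to V\otimes L$. Its
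(semi-)stability is tested on $\phi$-invariant subbundles. The pull-back
$F^*(V,\phi)$ has associated line bundle $L^p$. We call $(V,\phi)$
{\em $F$-semi-stable} (resp.\ {\em $F$-stable}) if $(F^n)^*(V,\phi)$ is
semi-stable (resp.\ stable) for all $n\ge0$. This differs from the strong
semi-stability of \cite{LSZ}, which uses the inverse Cartier transform.

Frobenius destabilizes some stable bundles on every such curve \cite{LP}. These
bundles have been studied in \cite{JX,JRXY,LP,JP1,JP2}. Joshi and Xia found
that a Higgs field can undo the damage \cite[Theorem 1.2]{JX}. They take
$g=p=2$ and a theta characteristic $L$, and show that each rank 2 bundle of
determinant $L$ which carries a semi-stable Higgs field carries one whose
pull-back by $F$ is semi-stable. We study this phenomenon for all genera,
characteristics, ranks and degrees, and for all iterates of $F$.

Say that $L$ {\em restores semi-stability} if, for every vector bundle $V$
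carrying a semi-stable Higgs field $V\to V\otimes L$, the pair $(V,\phi)$ is
$F$-semi-stable for all $\phi$ in a dense open subset of $\Hom(V,V\otimes L)$.
In the opposite direction, call a semi-stable vector bundle $V$ an
{\em obstruction} for $L$ if there is no $\phi:V\to V\otimes L$ with
$F^*(V,\phi)$ semi-stable.

\begin{thm}\label{thm:main}
Let $\ell$ be an integer.
\begin{enumerate}
\item If $\ell>\frac32(g-1)$, then every $L\in J^\ell$ restores semi-stability.
\item If $g\le\ell\le\frac32(g-1)$, then some $L\in J^\ell$ restore
semi-stability, but a general $L\in J^\ell$ has a stable obstruction.
\item If $\ell\le g-1$, then every $L\in J^\ell$ has an obstruction.
\end{enumerate}
\end{thm}

In particular $\Omega$ always restores semi-stability, and in genus 2 a line
bundle does so if and only if its degree is at least 2. By (3), the theorem of
Joshi and Xia does not extend to all bundles if one keeps a theta
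characteristic as the twist.

Suppose $L$ is as in (1), and let $S$ be the moduli scheme of semi-stable Higgs
bundles with associated line bundle $L$ and given coprime rank and degree
\cite{Ni}. The proof gives a single open subset of $S$ on which all the maps
$(F^n)^*$ are morphisms, and which contains a point $(V,\phi)$ for every bundle
$V$ occurring in $S$.

Theorem~\ref{thm:main} follows from two results on individual line bundles.

\begin{thm}\label{thm:yes}
The line bundle $L$ restores semi-stability in each of the following cases.
\begin{enumerate}
\item[(a)] A non-zero section of $L^2\otimes\Omega^{-1}$ has a zero, which is of
odd order if $p=2$.
\item[(b)] $p>2$, and a non-zero section of $L^3\otimes\Omega^{-2}$ has a
multiple zero.
\item[(c)] $p=2$ and $\deg(L)>\frac32(g-1)$.
\end{enumerate}
In cases {\rm(a)} and {\rm(b)}, if $V$ carries a stable Higgs field, then its
general Higgs field is $F$-stable.
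\end{thm}

\begin{thm}\label{thm:no}
The line bundle $L$ has an obstruction in each of the following cases.
\begin{enumerate}
\item[(a)] $p=2$ and $H^0(L^2\otimes\Omega^{-1})=0$.
\item[(b)] $L^2\cong\Omega$.
\item[(c)] $p>2$ and $H^0(L^m\otimes\Omega^{1-m})=0$ for $m=2,3,4$.
\end{enumerate}
The obstruction can be chosen stable in case {\rm(a)}, and in case {\rm(c)} if
$\deg(L)\ge g$.
\end{thm}

These two theorems leave undecided only the following special line bundles,
all in the range of Theorem~\ref{thm:main}(2). For $p=2$, they are those for
which $|L^2\otimes\Omega^{-1}|$ consists of one divisor, with even
multiplicities. For $p>2$, they are those for which
$|L^2\otimes\Omega^{-1}|$ is empty and either $|L^3\otimes\Omega^{-2}|$
consists of one reduced divisor or $L^4\cong\Omega^3$.

Theorem~\ref{thm:yes} depends on controlling the eigenvalues of the general
Higgs field on a given bundle. Smooth spectral curves are known to exist for a
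general bundle \cite{BNR}, for any bundle when the twist is sufficiently
positive \cite{Nik}, and for stable rank 2 bundles on non-hyperelliptic curves
when $L=\Omega$ \cite{No}. Here the bundle is arbitrary and the twist is small.
We combine a residue argument, in the spirit of Mumford's \cite{Mu}, with the
method of Draisma, Kraft and Kuttler \cite{DKK} (see also \cite{OS}), who apply
Borel's fixed point theorem to linear spaces of matrices. The obstructions in
odd characteristic are built from universal extensions, a device familiar from
higher rank Brill--Noether theory \cite{BGN}.

Throughout, $K=k(X)$ and
$$
N=\Omega\otimes L^{-1},\qquad\mbox{so that}\qquad
L^m\otimes\Omega^{1-m}=\Omega\otimes N^{-m}.
$$
When dealing with families, we regard $F$ as the $k$-morphism to $X$ from the
curve with function field $K^{1/p}$. A Higgs field is {\em scalar} if it is
multiplication by a section of $L$.

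\section{Invariant Subbundles and the Frobenius Morphism}

Let $\CC_n\subset\gl_r$ be the set of cyclic matrices whose eigenvalues all
have algebraic multiplicity at most $n$. It is open, and stable under
conjugation and scaling. So it makes sense to say that a Higgs field lies
generically in $\CC_n$.

\begin{prop}\label{prop:descent}
Let $(V,\phi)$ be a Higgs bundle.
\begin{enumerate}
\item If $\phi$ lies generically in $\CC_{p-1}$ and $(V,\phi)$ is
(semi-)stable, then it is $F$-(semi-)stable.
\item If $p=2$, $\phi$ lies generically in $\CC_2$ and $F^*(V,\phi)$ is
semi-stable, then $(V,\phi)$ is $F$-semi-stable.
\end{enumerate}
\end{prop}
\begin{proof}
On generic fibres, $(F^n)^*$ is the base change from $K$ to $K^{1/p^n}$. The
invariant subspaces of a cyclic endomorphism $\phi$ are the spaces
$\ker f(\phi)$, where $f$ is a monic divisor of the characteristic polynomial.
In (1), the irreducible factors of this polynomial over $K$ are separable, so
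they stay irreducible over $K^{1/p^n}$. Hence each invariant subbundle of
$(F^n)^*(V,\phi)$ is the pull-back of an invariant subbundle of $(V,\phi)$.
In (2), the irreducible factors over $K^{1/2}$ are separable, and the same
argument applies to $F^*(V,\phi)$.
\end{proof}

For a subspace $H\subset\gl_r(k)$, let $H^\perp$ be its orthogonal for the form
$\tr(uv)$. Let $c_2(u)$ be the second elementary symmetric function of the
eigenvalues of $u$.

\begin{prop}\label{prop:matrices}
Let $H\subset\gl_r(k)$ be a linear subspace.
\begin{enumerate}
\item If $c_2$ vanishes on $H^\perp$, then $H$ meets $\CC_1$.
\item Let $n=2$ or $3$. If $\tr(u_1\cdots u_n)=0$ for all $u_i\in H^\perp$,
then $H$ meets $\CC_2$.
\end{enumerate}
\end{prop}
\begin{proof}
In either case, the counterexamples of a given dimension form a closed subset
of a Grassmannian, stable under conjugation. If there is one, then by Borel's
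fixed point theorem there is one normalized by the upper triangular group. So
assume that $H$ is normalized by this group. Then $H$ and $H^\perp$ are spanned
by their diagonal elements and by some of the elementary matrices $E_{ij}$. Let
$d$ be a general diagonal element of $H$. Its $i$-th and $j$-th entries agree
if and only if $h_{ij}=E_{ii}-E_{jj}$ lies in $H^\perp$. As $c_2(h_{ij})=-1$,
we obtain (1).

For distinct $i,j,l$ we have $\tr(h_{ij}h_{il})=\tr(h_{ij}^2h_{il})=1$. So in
(2) no three entries of $d$ agree. Suppose $E_{ji}\in H^\perp$ with $j>i$.
Conjugating by $1+E_{ij}$ gives $E_{ji}+h_{ij}-E_{ij}$, hence
$h_{ij},E_{ij}\in H^\perp$. This is impossible because
$\tr(E_{ij}E_{ji})=\tr(h_{ij}E_{ij}E_{ji})=1$. Thus $H^\perp$ consists of upper
triangular matrices, and $H$ contains $d+\sum_iE_{i,i+1}\in\CC_2$.
\end{proof}

\section{The Higgs Fields on a Fixed Bundle}\label{sec:fixed}

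Let $V$ be any vector bundle and put $H=\Hom(V,V\otimes L)$. Let
$\HH\subset\End(V)\otimes L$ be the subbundle generically generated by $H$, and
let $\HH^\perp\subset\End(V)$ be its orthogonal. Their fibres at a point $x$
are denoted by $\HH_x$ and $\HH_x^\perp$.

\begin{lem}\label{lem:polar}
For an effective divisor $D$, every section $\xi$ of
$\HH^\perp\otimes N(D)|_D$ is the restriction of a global section of
$\End(V)\otimes N(D)$.
\end{lem}
\begin{proof}
By Serre duality, the coboundary of $\xi$ in $H^1(\End(V)\otimes N)=H^*$ is the
functional $\phi\mapsto\sum_{x\in D}\Res_x\tr(\xi\phi)$. It vanishes because
$\xi$ lifts locally to $\HH^\perp\otimes N(D)$.
\end{proof}

\begin{prop}\label{prop:residue}
Let $n\ge2$. Suppose $0\ne\beta\in H^0(\Omega\otimes N^{-n})$ vanishes at $x$
to order $m\ge n-1$. Then $\tr(u_1\cdots u_n)=0$ for all $u_i\in\HH_x^\perp$.
If $n=2$ and $m$ is odd, then $c_2$ vanishes on $\HH_x^\perp$.
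\end{prop}
\begin{proof}
Let $t$ be a parameter at $x$, and write $m+1=m_1+\dots+m_n$ with $m_i\ge1$. By
Lemma~\ref{lem:polar}, there are rational sections $\psi_i$ of
$\End(V)\otimes N$, regular away from $x$, with $\psi_i=t^{-m_i}(u_i+O(t))$.
The 1-form $\beta\tr(\psi_1\cdots\psi_n)$ is regular away from $x$, so its
residue at $x$ is zero. This residue is a non-zero constant times
$\tr(u_1\cdots u_n)$. For the last assertion, use the form $\beta c_2(\psi)$
with $\psi=t^{-(m+1)/2}(u+O(t))$.
\end{proof}

If one fibre of $\HH$ meets $\CC_n$, then so does the fibre at a general point
$y$. Since $H\to\HH_y$ is onto, a general $\phi\in H$ then lies generically in
$\CC_n$.

In cases (a) and (b) of Theorem~\ref{thm:yes},
Propositions~\ref{prop:matrices} and \ref{prop:residue} therefore show that a
general $\phi\in H$ lies generically in $\CC_1$ if $p=2$, and in
$\CC_2\subset\CC_{p-1}$ if $p>2$. Semi-stability and stability are open
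conditions on $\phi\in H$. Now Proposition~\ref{prop:descent}(1) proves
Theorem~\ref{thm:yes} in these two cases.

\section{The Critical Degree in Characteristic 2}

This section proves Theorem~\ref{thm:yes}(c). Let $p=2$ and
$\Delta=L^2\otimes\Omega^{-1}$. The hypothesis says that $\deg(\Delta)\ge g$,
so $\Delta$ has a section $\beta\neq0$, with divisor $D\ne0$.

If $h^0(\Delta)\ge2$, then $f\beta$ is a section for some non-constant
$f\in K$. Write $f=f_0^{2^e}$ with $df_0\ne0$. For general $y$, the section
$(f_0-f_0(y))\beta$ is regular and has a simple zero at $y$, so case (a)
applies. We may therefore assume that $h^0(\Delta)=1$ and that all
multiplicities of $D$ are even. Riemann--Roch gives $\deg(D)=g$ and
$H^1(\Delta)=0$. Hence
\begin{equation}\label{eq:critical}
L=N(D),\qquad N^2=\Omega(-D),\qquad H^0(N^2)=0,\qquad h^0(L)=g/2 .
\end{equation}

Keep the notation of Section~\ref{sec:fixed}. By
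Propositions~\ref{prop:matrices} and \ref{prop:residue}, $\HH_y$ meets $\CC_2$
for each $y\in D$, and a general Higgs field lies generically in $\CC_2$. Its
eigenvalues need not be separable. We consider instead the characteristic
polynomial of all Higgs fields at once. After trivializing $L$ over $K$, this
is a homogeneous polynomial in $(\lambda,\phi)$,
$$
\Phi=\det(\lambda-\phi)\in K[H][\lambda].
$$

\begin{prop}\label{prop:square}
There is no $\Gamma\in K^{1/2}[H][\lambda]$, monic of positive degree in
$\lambda$, such that $\Gamma^2$ divides $\Phi$.
\end{prop}

\subsection{Deduction of the theorem}
Suppose $V$ carries a semi-stable Higgs field. By openness and
Proposition~\ref{prop:descent}(2), it is enough to find one $\phi$ with
$F^*(V,\phi)$ semi-stable. Suppose there is none, and let $\phi$ be the
tautological Higgs field over the field $k(H)$. Then $(V,\phi)$ is semi-stable,
while $F^*(V,\phi)$ has a destabilizing invariant subbundle $W$ defined over
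$k(H)$. Here we use that Harder--Narasimhan filtrations commute with arbitrary
field extensions (\cite[Theorem 1.3.7]{HL}, applied to the spectral sheaf).

The subbundle $W$ is not a pull-back. By the proof of
Proposition~\ref{prop:descent}, some monic irreducible factor $f$ of $\Phi$
over $K(H)$ becomes reducible over $K^{1/2}(H)$. Let $\Gamma$ be a monic
irreducible factor of $f$ over the latter field. Then $\Gamma^2$ has
coefficients in $K(H)$, so $f=\Gamma^2$. By Gauss's lemma
$\Gamma\in K^{1/2}[H][\lambda]$, contrary to Proposition~\ref{prop:square}.

\subsection{A local computation}
To prove Proposition~\ref{prop:square}, suppose that $\Gamma$ exists, of degree
$n$. The polynomial $\Phi$ depends only on the image of $\phi\in H\otimes K$ in
the generic fibre of $\HH$, and so do its factors. By homogeneity,
$$
\Gamma=\lambda^n+\sigma(\phi)\lambda^{n-1}+\cdots
$$
with $\sigma$ linear. In local frames of $\HH$ and $L$, the coefficients of
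$\Gamma^2$ are regular, by Gauss's lemma again. So $q=\sigma^2$ is an additive
map of sheaves
$$
q:\HH\longrightarrow L^2,\qquad q(f\phi)=f^2q(\phi).
$$

Fix $y\in D$, of multiplicity $m$, and let $\Lambda=k[[t]]$ be the completed
local ring. Trivialize $V$ and $L$ near $y$, and write
$\HH_\Lambda,\HH^\perp_\Lambda\subset\gl_r(\Lambda)$ for the completed stalks.
A prime denotes $d/dt$. Put
$$
a_y=\min\{\ord q(\psi)':\psi\in\HH_\Lambda\}\le\infty .
$$
The minimum is attained whenever $\psi$ is general modulo $t$. Choose
$\phi\in\HH_\Lambda$ attaining it, with reduction in $\CC_2$. The reduction of
$\Gamma(\lambda,\phi)$ then has simple roots and is prime to that of
$\Phi/\Gamma^2$. Hensel's lemma splits $\phi$ into blocks
$\phi_0,\phi_1,\dots,\phi_n$ with disjoint spectra modulo $t$, where $\phi_0$
corresponds to $\Phi/\Gamma^2$. For $i\ge1$, the block $\phi_i$ has size 2, is
not scalar modulo $t$, and has characteristic polynomial $\lambda^2+d_i$. As
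$q(\phi)=\sum d_i$, we may assume that $\ord d_1'\le a_y$. Let
$$
A=\Lambda\oplus\Lambda\phi_1\subset\gl_2(\Lambda),
$$
embedded in $\gl_r(\Lambda)$ by zero on the other blocks. It is a direct
summand of $\gl_2(\Lambda)$, equal to its own orthogonal there. The $2\times2$
determinant is additive on $A$, since $\det(f+h\phi_1)=f^2+h^2d_1$.

\begin{lem}\label{lem:local}
We have $A\subset\HH_\Lambda^\perp$. If $\psi\in\HH_\Lambda$ is congruent to
$u\in A$ modulo $t^m$, then $q(\psi)\equiv\det u$ modulo $t^{2m}$.
\end{lem}
\begin{proof}
Let $\psi\in\HH_\Lambda$ have blocks $\psi_{ij}$. The operator
$[\phi,\cdot\,]$ is invertible on the off-diagonal blocks. So over
$\Lambda[[\epsilon]]$ the matrix $\phi+\epsilon\psi$ is conjugate to a block
diagonal one, with blocks
$$
B_i=\phi_i+\epsilon\psi_{ii}+\epsilon^2C_i+\cdots,
$$
where the entries of $C_i$ are quadratic forms over $\Lambda$ in the
off-diagonal blocks of $\psi$. For $i\ge1$, the characteristic polynomial of
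$B_i$ is $(\lambda+\lambda_i)^2$, where $\lambda_i\in k[[t^{1/2},\epsilon]]$ is
a root of $\Gamma(\lambda,\phi+\epsilon\psi)$. Hence $\tr B_i=0$, and
$\det B_i$ has no term linear in $\epsilon$. This gives
$\tr\psi_{ii}=\tr(\phi_i\psi_{ii})=0$. Thus $A\subset\HH_\Lambda^\perp$ and
$\psi_{11}\in A$.

Now let $\psi\equiv u$ modulo $t^m$. Then $C_i\equiv0$ modulo $t^{2m}$, and
$$
q(\phi)+\epsilon^2q(\psi)=\sum_{i\ge1}\lambda_i^2=\sum_{i\ge1}\det B_i .
$$
Comparing coefficients of $\epsilon^2$ gives
$q(\psi)\equiv\sum_{i\ge1}\det\psi_{ii}\equiv\det\psi_{11}$ modulo $t^{2m}$.
Finally, $\psi_{11}\in u+t^mA$ and $\det$ is additive on $A$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:square}}
Let $u\in A$. By Lemmas~\ref{lem:polar} and \ref{lem:local}, there is
$\psi_u\in H$ which is congruent to $u$ modulo $t^m$ at $y$ and vanishes on
$D-my$. The section $s_u=q(\psi_u)$ of $L^2$ vanishes on $2(D-my)$. For
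$f\in\Lambda$ we have $\psi_{fu}-f\psi_u\in t^m\HH_\Lambda$. Therefore, at $y$,
\begin{equation}\label{eq:su}
s_u\equiv\det u\pmod{t^{2m}},\qquad
s_{fu}'\equiv f^2s_u'\pmod{t^{2m+a_y}}.
\end{equation}

In characteristic 2 every derivative is a square. So the frames $e^2/dt$ of
$\Delta$, with $e$ a frame of $L$, have square transition functions. We use
these frames to treat $\beta$ as a function. Then $d\beta/\beta$ is a globally
defined rational 1-form. Likewise $ds\in H^0(L^2\otimes\Omega)$ is defined for
$s\in H^0(L^2)$.

\smallskip
\noindent{\sl Step 1: $\beta$ is locally a square.}
The 1-form $s_u/\beta$ is regular away from $y$. Hence
\begin{equation}\label{eq:res}
\Res_y\big(\det(u)\,dt/\beta\big)=0\qquad(u\in A).
\end{equation}
Taking $u=t^j$ for $j\ge0$ shows that $1/\beta$ has no polar term of odd order.
So $\beta'/\beta^2$ is regular at $y$. This holds at all points of $D$, so
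$d\beta/\beta\in H^0(\Omega(-D))=0$.

\smallskip
\noindent{\sl Step 2: $a_y\ge2m$.}
Suppose $a_y<2m$. Adding an element of $\Lambda$ to $\phi_1$ gives $v\in A$
with $\det v=td_1'$. If $d_1'$ were a unit, then $u=t^{(m-2)/2}v$ would violate
(\ref{eq:res}). Hence $t^{2m}$ divides $\det(t^{m-1}v)$, and
$$
s_{t^{m-1}v}\in H^0(L^2(-2D))=H^0(N^2)=0 .
$$
The second congruence in (\ref{eq:su}) now gives $\ord s_v'\ge a_y+2$. The
first gives $\ord s_v'=\ord d_1'\le a_y$, a contradiction.

\smallskip
\noindent{\sl Step 3: $L$ has too many sections.}
Suppose $s\in H^0(L^2)$ and $ds$ vanishes on $3D$. Then $ds/\beta^3$ is a
regular section of $N^4$. By Step 1 it is the square of a section of $N^2$, so
$ds=0$.

By Step 2, applied at all points of $D$, each $ds_u$ vanishes on
$2my+4(D-my)$. For $f\in\Lambda\subset A$, (\ref{eq:su}) gives
$s_f'\equiv f^2s_1'$ modulo $t^{4m}$. Take $f=t^{m/2}$. Then $ds_f$ vanishes on
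$3D$, so it is zero, and therefore $\ord s_1'\ge3m$. It follows that $ds_f$
vanishes on $3D$, and so is zero, for every $f$. Thus $s_f$ is the square of a
section of $L$ which is congruent to $f$ modulo $t^m$ at $y$ and vanishes on
$D-my$. As $y$ and $f$ are arbitrary, $H^0(L)\to H^0(L|_D)$ is onto. Hence
$h^0(L)\ge g$, contrary to (\ref{eq:critical}).

This proves Proposition~\ref{prop:square} and completes the proof of
Theorem~\ref{thm:yes}.

\section{Bundle Extensions and Obstructions}

We use two results of Lange and Pauly \cite{LP}, valid for all $p$ and all $X$.
First, $F_*(Q)$ is stable for every line bundle $Q$. Second, there is a stable
bundle of rank 2 and trivial determinant whose Frobenius pull-back is not
semi-stable.

\subsection{Characteristic 2}
Let $p=2$ and $V=F_*(Q)$, with $Q$ a line bundle. There is an exact sequence
\cite[4.1]{JRXY}
$$
0\longrightarrow Q\otimes\Omega\longrightarrow F^*(V)\longrightarrow Q
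\longrightarrow0 .
$$
For any Higgs field $\phi$, the map $Q\otimes\Omega\to Q\otimes L^2$ induced by
$F^*(\phi)$ is a section of $L^2\otimes\Omega^{-1}$. If this bundle has no
non-zero section, the destabilizing subbundle $Q\otimes\Omega$ is invariant.
This proves Theorem~\ref{thm:no}(a).

When $\deg(Q)$ is odd the sequence does not split \cite[4.1]{JRXY}, so the
induced map also vanishes if $L^2=\Omega$. Thus for $g=p=2$ the theorem of
Joshi and Xia already fails for rank 2 bundles of even degree.

\subsection{Theta characteristics}
Let $L^2=\Omega$, with $p$ arbitrary. Choose $R$ stable of rank 2 and trivial
determinant, with $F^*(R)$ not semi-stable. The set of $W\in J^0$ with
$\Hom(W,R\otimes L)\ne0$ is the zero locus of a section of an ample line
bundle, the inverse determinant of cohomology. So it contains an irreducible
closed subvariety $Z$ of dimension $g-1$.

\begin{lem}\label{lem:theta}
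For general $W\in Z$, the space $\Hom(W,R\otimes L)$ is spanned by one map
$\psi_W$. As $W$ runs through any dense open subset of $Z$, these maps generate
infinitely many line subbundles of $R\otimes L$. For general
$(W,W')\in Z\times Z$, we have $\Hom(W,W'\otimes L)=0$.
\end{lem}
\begin{proof}
A subsheaf $W\otimes L^{-1}\subset R$ has the form $M(-E)$, where $M$ is a
subbundle of degree $-j$, $1\le j\le g-1$, and $\deg(E)=g-1-j$. A fixed
isomorphism class of $M$ accounts for a family of $W$ of dimension at most
$g-2$. This gives the second assertion. The tangent space at $M$ to the scheme
of subbundles is $H^0(M^{-2})$. By Clifford's theorem it has dimension at most
$j$, except for finitely many isomorphism classes of $M$. Apart from these, the
subsheaves $M(-E)$ form a family of dimension at most $g-1$. This gives the
first assertion.

If the third failed, then $W^{-1}\otimes Z$ would equal the irreducible divisor
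$\{M\in J^0:H^0(M\otimes L)\ne0\}$ for each $W\in Z$. This ample divisor would
then be invariant under infinitely many translations, which is impossible.
\end{proof}

Consider pairs $(W,\xi)$, where $W\in Z$ is general and
$$
\xi\in\Ext^1(R,W)=\Hom(W,R\otimes\Omega)^*
$$
vanishes on $H^0(L)\cdot\psi_W$. Each pair gives a functional
$\phi\mapsto\xi(\phi\psi_W)$ on $\Hom(R,R\otimes L)/H^0(L)$. A field killed by
all of them preserves infinitely many line subbundles, so it is scalar. This
remains true when $W$ is confined to a dense open subset of $Z$. Hence we can
successively choose pairs $(W_i,\xi_i)$ whose functionals form a basis of the
dual space, with $\Hom(W_i,W_j\otimes L)=0$ for $i\ne j$. Write
$\psi_i=\psi_{W_i}$. The classes $\xi_i$ define a semi-stable bundle of degree
zero,
$$
0\longrightarrow\bigoplus W_i\longrightarrow V\longrightarrow R
\longrightarrow0 .
$$

Take a Higgs field on $V$. It induces a map
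$(c_i\psi_i):\bigoplus W_i\to R\otimes L$ with $c_i\in k$. This map extends to
$V$, so $\sum c_i\psi_i\xi_i=0$ in
$\Ext^1(R,R\otimes L)=\Hom(R,R\otimes L)^*$. The classes $\psi_i\xi_i$ are our
functionals, so all $c_i$ vanish. The field therefore preserves
$\bigoplus W_i$, acts on each $W_i$ by some $s_i\in H^0(L)$, and induces a
field $\phi$ on $R$. These satisfy $\xi_i\phi=s_i\xi_i$ in
$\Ext^1(R,W_i\otimes L)=\Hom(W_i,R\otimes L)^*$. Evaluating on $\psi_i$ gives
$\xi_i(\phi\psi_i)=\xi_i(s_i\psi_i)=0$. Hence $\phi$ is scalar.

The preimage in $F^*(V)$ of the destabilizing line subbundle of $F^*(R)$ is
thus invariant, and it has positive degree. This proves
Theorem~\ref{thm:no}(b).

\subsection{Odd characteristic: preparations}
For $p>2$ and $\deg(L)\ge g$ there is no obstruction of rank 2. Indeed,
Riemann--Roch provides a non-zero traceless Higgs field, and such a field lies
generically in $\CC_2$. Our examples will have large rank.

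Assume the hypotheses of Theorem~\ref{thm:no}(c), and put $\nu=\deg(N)$. From
$H^0(\Omega\otimes N^{-2})=0$ we get $2\nu\ge g-1$ and
$h^0(N)\le h^0(N^2)=2\nu-g+1$. Consequently
\begin{equation}\label{eq:nu}
p\nu\ge g,\qquad h^0(L)\le\nu,\qquad
H^0(\Omega\otimes N^{-m})=0\ \mbox{ for all }m\ge2 .
\end{equation}

\begin{lem}\label{lem:chain}
There is a finite set $\GG\subset J^\nu$ containing $N$ with the following
property. For each $G\in\GG$ we have $\Hom(G,L)=0$, and there is a non-zero map
$\rho_G:G'\to G\otimes N$ with $G'\in\GG$.
\end{lem}
\begin{proof}
Consider paths $G_0,\dots,G_g$ in $J^\nu$, where $G_{j+1}=G_j\otimes N(-E_j)$
with $E_j$ effective of degree $\nu$. Call a path good if $\Hom(G_j,L)=0$ for
all $j$. For a path starting at $N$,
$$
G_j^{-1}\otimes L=\Omega\otimes N^{-j-2}(E_0+\dots+E_{j-1})
$$
has degree at most $g-1$. Adding a general point to a line bundle of degree
less than $g-1$ without sections creates no section. So by (\ref{eq:nu}), a
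general path from $N$ is good. Since $g\nu\ge g$, such paths reach a general
point of $J^\nu$.

All paths together are parametrized by the irreducible variety
$J^\nu\times(\Sym^\nu X)^g$. The good ones form a dense open subset, and the
endpoints map this variety onto $J^\nu\times J^\nu$. So a general pair of
points is joined by good paths in both directions. Let $\GG$ consist of the
vertices of two such paths and of a good path from $N$ to one point of the
pair.
\end{proof}

Let $\Sigma\subset X$ be the finite set of zeros of the $\rho_G$. Fix
$Q\in J^{p\nu}$ and put $R=F_*(Q)$. This stable bundle has rank $p$ and slope
$$
\mu=\nu+\gamma,\qquad\gamma=(p-1)(g-1)/p>0 .
$$
For $M\in J^0$, duality for $F$ gives
\begin{equation}\label{eq:RL}
\Hom(R,M\otimes L)=H^0(Q^{-1}\otimes M^p\otimes\Omega\otimes N^{-p})=0,
\end{equation}
since the last line bundle has degree $2g-2-2p\nu<0$.

\begin{lem}\label{lem:generate}
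For general $M_1,\dots,M_p\in J^0$ there is an injection $\bigoplus M_i\to R$.
For $a=p(1+\deg R)$ and general $M_1,\dots,M_a\in J^0$ there is a surjection
$\bigoplus M_i\to R$.
\end{lem}
\begin{proof}
Up to scalars, non-zero maps $M\to R$ correspond to effective divisors $E$ with
$M^p(E)\cong Q$. The scheme of such pairs $(M,E)$ is finite and flat over
$\Sym^{p\nu}X$. As $p\nu\ge g$, each of its components dominates $J^0$. The
fibre of $R$ at $x$ is $Q|_{px}$. So divisors with multiplicities
$0,\dots,p-1$ at $x$ give a map $\bigoplus_{i=1}^pM_i\to R$ that is bijective
at $x$. This condition is open. Hence, for any given $x$, such a map exists for
general $M_1,\dots,M_p$. Its cokernel is supported at no more than $\deg R$
points, and we use $p$ further summands for each of them. The set of $a$-tuples
admitting a surjection is therefore dense, and it is constructible.
\end{proof}

\begin{prop}\label{prop:rigid}
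Let $b$ be a sufficiently large multiple of $p$, and let
$P=M_1\oplus\dots\oplus M_b$ with $(M_i)\in(J^0)^b$ general. There is a
semi-stable bundle $U\supset P$ of rank $b$ and slope $\mu$, having $R$ as a
quotient, such that:
\begin{enumerate}
\item the support of $U/P$ avoids $\Sigma$;
\item each proper partial sum of the $M_i$ is saturated in $U$;
\item each Higgs field $\phi$ on $U$ with $\phi(P)\subset P\otimes L$ is scalar.
\end{enumerate}
\end{prop}
\begin{proof}
Write $P=P_1\oplus P_2$, where $P_1$ is the sum of the first $a$ summands.
Choose a surjection $P_1\to R$, with kernel $A$, and put $P_0=A\oplus P_2$. The
bundles $U_0\supset P_0$ with $\len(U_0/P_0)=b\mu$ are parametrized by a Quot
scheme of torsion quotients of $P_0^*$, which is irreducible. Each $U_0$ has
slope $\mu$, and $U=P+U_0$ is an extension of $R$ by $U_0$. The semi-stability
of $U_0$ and the conditions (1), (2), (3) are open. For (3), this is
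semicontinuity of the dimension of a space of fields which always contains the
scalars. So it suffices to realize each condition separately. This is clear for
(1).

The bundle $P_0$ projects injectively to a sum of $b-p$ of the $M_i$. By
Lemma~\ref{lem:generate}, this sum embeds in $R^{\oplus(b/p-1)}$. This gives a
semi-stable $U_0$.

Let $P'$ be a proper partial sum. It does not contain $P_0$, since no $M_i$ is
a quotient of $R$. At $b\mu$ distinct general points $x$, adjoin to $P_0$ an
element $t^{-1}v$, where $t$ is a parameter at $x$ and $v$ is a local section
of $P_0$ with $v(x)\notin P'_x$. Then $P'$ is saturated in $U$. Treating each
$P'$ separately gives (2).

For (3), note that $h^0(M_i^{-1}\otimes M_j\otimes L)\le\nu$ for all $i,j$, by
(\ref{eq:nu}) and semicontinuity. We make three kinds of modification, at
distinct general points, and follow their effect on a field $\phi$ preserving
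both $P$ and $U$.

First, for each $i>a$, adjoin $t^{-1}v$ at $\nu$ points, with $v$ a local
generator of $M_i$. The components $M_i\to M_j\otimes L$ of $\phi$ with
$j\ne i$ vanish at these points, so they are zero.

Second, adjoin $t^{-1}v$ at $\nu$ points, with $v$ a sum of local generators of
all the $M_i$, $i>a$. The diagonal entries of $\phi$ on $P_2$ agree at these
points, so they are equal. After subtracting a scalar, $\phi(P_2)=0$.

Third, for each $j\in\{b-1,b\}$, adjoin $t^{-2}(w+tv)$ at $a\nu$ points $x$.
Here $w$ is a local generator of $M_j$, and $v$ is a local section of $A$ with
general value at $x$. Then $t^{-1}\phi(v)$ lies in $U\otimes L$, so
$\phi(v)(x)$ lies in the fibre of $M_j\otimes L$. For $i\ne j$, the component
$P_1\to M_i\otimes L$ of $\phi$ thus kills $a\nu$ general vectors of $A$. It
belongs to a space of dimension at most $a\nu$, so it kills $A$. Using both
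values of $j$ gives $\phi(A)=0$.

Now $\phi$ factors through $P/P_0=R$, so it vanishes by (\ref{eq:RL}). The
total length used is $(b-a)\nu+\nu+4a\nu$. As $\mu>\nu$, this is at most $b\mu$
for large $b$. Arbitrary modifications at further points make up the
difference.
\end{proof}

\subsection{Odd characteristic: the obstruction}
Take $P\subset U$ as in Proposition~\ref{prop:rigid}, and put
$$
T=U/P,\qquad\WW=\{M_i\otimes G:1\le i\le b,\ G\in\GG\}.
$$
Since the $M_i$ are general, we may assume the following.
\begin{enumerate}
\item[(i)] The $n=b\,|\GG|$ bundles $M_i\otimes G$ are pairwise non-isomorphic.
\item[(ii)] $\Hom(W,P\otimes L)=0$ for all $W\in\WW$.
\item[(iii)] The number $c=\sum_{W\in\WW}\dim\Hom(M_j,W)$ does not depend on
$j$.
\item[(iv)] If $\deg(L)\ge g$, then for each $i$ the systems
$|M_j^{-1}\otimes M_i\otimes L|$, $j\ne i$, have no common base point.
\end{enumerate}
Indeed, $\Hom(M_i\otimes G,M_j\otimes L)$ vanishes for $i=j$ by
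Lemma~\ref{lem:chain}, and then for $i\ne j$ by semicontinuity. In (iii), the
dimension of $\Hom(M_j,M_i\otimes G)$ is $h^0(G)$ for $i=j$ and
$\max(0,\nu-g+1)$ otherwise. Each of these numbers is at most $\nu$, so
$$
\kappa=1+n\nu-c>0 .
$$
For (iv), a general line bundle of degree at least $g$ has a section that does
not vanish at a given point.

For $W\in\WW$ we have $\Hom(U,W)=0$, so $\Hom(P,W)$ embeds in $\Ext^1(T,W)$.
Choose a complement $S_W$, and put
$$
V_0=\bigoplus_{W\in\WW}W\otimes S_W^*,\qquad Z=P\oplus V_0 .
$$
The class of $U$ in $\Ext^1(T,P)$ and the tautological class in
$\Ext^1(T,V_0)$ define an extension
$$
0\longrightarrow Z\longrightarrow V\longrightarrow T\longrightarrow0 .
$$
Since $V/V_0=U$, the sheaf $V$ is a vector bundle. By (i), the connecting map
\begin{equation}\label{eq:universal}
\Hom(Z,W)\longrightarrow\Ext^1(T,W)
\end{equation}
is bijective for each $W\in\WW$. Write $e(E)=\deg(E)-\nu\rk(E)$. As
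$\len(T)=b\mu$, we have
\begin{equation}\label{eq:slope}
e(V)=b\gamma,\qquad\rk(V)=b+nb\mu-bc=b(n\gamma+\kappa).
\end{equation}

\smallskip
\noindent{\sl The Higgs fields on $V$.}
The Serre dual of (\ref{eq:universal}) is the connecting map
$\Hom(W,T\otimes\Omega)\to\Ext^1(W,Z\otimes\Omega)$. It is injective, so every
map $W\to V\otimes\Omega$ with $W\in\WW$ lands in $Z\otimes\Omega$. Taking
$W=M_i\otimes N$, we see that every map $M_i\to V\otimes L$ lands in
$Z\otimes L$. The same holds for a map $M_i\otimes G\to V\otimes L$. Indeed,
composing with $\rho_G$ gives a map $M_i\otimes G'\to V\otimes\Omega$, and
$\rho_G$ is invertible on the support of $T$.

Thus every Higgs field on $V$ preserves $Z$. By (ii) it preserves $V_0$. The
induced field on $U$ preserves $P$, so it is scalar by
Proposition~\ref{prop:rigid}(3). Hence the kernel of the surjection
$$
F^*(V)\longrightarrow F^*(U)\longrightarrow F^*(R)\longrightarrow Q
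$$
is invariant. It is destabilizing, because $e(V)>0$ means that the slope of
$F^*(V)$ exceeds $p\nu=\deg(Q)$.

\smallskip
\noindent{\sl Semi-stability of $V$.}
It suffices to consider subbundles $V'\subset V$ with $e(V')>0$. Let $U'$ be
the image of $V'$ in $U$, of rank $b'$. Both $V_0$ and $U$ are semi-stable, so
\begin{equation}\label{eq:first}
e(V')\le e(U')\le b'\gamma .
\end{equation}
Put $Z'=V'\cap Z$ and $T'=V'/Z'\subset T$. Decompose $V_0$ into line bundles
from $\WW$. Choose $b'$ of the $M_i$ onto whose sum $U'\cap P$ projects
isomorphically at the generic point. Choose summands of $V_0$ in the same way
for $V'\cap V_0$. Let $Z''$ be the sum of all the chosen summands. The
projection $Z'\to Z''$ is injective with torsion cokernel $C$, and
$$
e(V')=\len(T')-\len(C)-\nu b' .
$$
Both (\ref{eq:universal}) and the restriction $\Ext^1(T,W)\to\Ext^1(T',W)$ are
onto, so $\Hom(Z',W)\to\Ext^1(T',W)$ is onto. Hence, for each $W\in\WW$,
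\begin{equation}\label{eq:second}
\len(T')\le\dim\Hom(Z',W)\le\dim\Hom(Z'',W)+\len(C).
\end{equation}
Summing over $\WW$ and using (i) and (iii), we obtain
$$
n\big(e(V')+\nu b'\big)\le\rk(V')-b'+cb' .
$$
Together with (\ref{eq:first}), this gives
$$
\rk(V')\ge ne(V')+\kappa b'\ge e(V')(n+\kappa/\gamma).
$$
By (\ref{eq:slope}), the slope of $V'$ is at most that of $V$. So $V$ is an
obstruction.

\smallskip
\noindent{\sl Stability of $V$ when $\deg(L)\ge g$.}
Suppose $V'\ne0$ has the slope of $V$. Then (\ref{eq:first}) and
(\ref{eq:second}) are equalities. In particular $U'$ has slope $\mu$, and
$\Ext^1(C,W)\to\Ext^1(Z'',W)$ is zero for all $W\in\WW$. By duality, every map
$W\to Z''\otimes\Omega$ has zero image in $C\otimes\Omega$. But these maps
generate $Z''\otimes\Omega$. For a summand $W\otimes\Omega$, this holds because
$\Omega$ is globally generated. For a summand $M_i\otimes\Omega$, use the maps
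from the bundles $M_j\otimes N$ and (iv). Hence $C=0$ and $Z'\cong Z''$.

We have $\Hom(W,M_i)=0$ for $W\in\WW$, and $\Hom(M_j,M_i)=0$ for $j\ne i$. So
the image $U'\cap P$ of $Z'$ in $P$ is a partial sum of the $M_i$. It is not
saturated in $U$, since $U'$ has positive slope. By
Proposition~\ref{prop:rigid}(2), $b'=b$. Then $e(V')=e(V)$, and $V'=V$. This
completes the proof of Theorem~\ref{thm:no}.

\section{The Three Ranges of Degrees}

Let $L\in J^\ell$. The degree of $L^2\otimes\Omega^{-1}$ is $2\ell-2g+2$.

If $\ell>\frac32(g-1)$, this degree is at least $g$. So there is a non-zero
section, and it has a zero. Theorem~\ref{thm:yes}(a) applies if $p>2$, and
Theorem~\ref{thm:yes}(c) applies if $p=2$. For the open subset of the moduli
scheme $S$ mentioned in the introduction, take the pairs $(V,\phi)$ such that
$\phi$ lies generically in $\CC_2$ and $F^*(V,\phi)$ is semi-stable. They are
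$F$-semi-stable by Proposition~\ref{prop:descent}.

Let $g\le\ell\le\frac32(g-1)$. Choose a reduced divisor $D$ of degree
$2\ell-2g+2>0$. Any square root of $\Omega(D)$ restores semi-stability, by
Theorem~\ref{thm:yes}(a). On the other hand, $L^m\otimes\Omega^{1-m}$ has
degree at most $g-1$ for $m=2,3,4$, and multiplication by $m$ on $J^0$ is
surjective. So for general $L$ these three bundles have no sections, and
Theorem~\ref{thm:no}(a) or (c) gives a stable obstruction.

Finally let $\ell\le g-1$. Then $L^2\otimes\Omega^{-1}$ has degree at most
zero, and $L^m\otimes\Omega^{1-m}$ has negative degree for $m\ge3$. Either
$L^2\cong\Omega$, or none of these bundles has a section. In both cases
Theorem~\ref{thm:no} applies. This proves Theorem~\ref{thm:main}.

\end{document}
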